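\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cO}{\mathcal O}
\newcommand{\Osh}{\mathcal O^{\mathrm{sh}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\MK}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title[A pointwise criterion for finite flat models]{A pointwise criterion for finite flat models\\ of torsion local systems}
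\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO$ be a discrete valuation ring of mixed characteristic $(0,p)$, with perfect residue field and absolute ramification index $e$. Let $\cG$ be a local system of finite abelian $p$-groups on the generic fibre of a smooth $\cO$-scheme $X$. We ask whether $\cG$ extends to a finite flat group scheme over $X$ as soon as its fibres at integral points are finite flat. We prove that the answer is positive for all $X$ and $\cG$ exactly when $e<p-1$, and that unramified points then suffice. For every $\cO$ with $e\geq p-1$, we construct a local system on a curve which is finite flat at all classical points, but not at the generic point of the special fibre.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $p$ be a prime number and $\cO$ a discrete valuation ring of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Write $K$ for its fraction field, $\pi$ for a uniformizer, $e$ for its absolute ramification index and $\Osh$ for its strict henselization. A representation of $\Gal(\bar K/K)$ on a finite abelian $p$-group is \emph{finite flat} if it is the generic fibre of a finite flat group scheme over $\cO$. This is the torsion counterpart of being crystalline with Hodge--Tate weights in $\{0,1\}$. Raynaud \cite{Ray} showed that the group scheme is unique when $e<p-1$. For larger $e$ there may be many, and Kisin \cite{Kis} described them as lattices in a $\varphi$-module.

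Several properties of a $\Z_p$-local system on a smooth $p$-adic variety are known to be visible on its fibres. Liu and Zhu \cite{LZ} proved that, on a connected variety, it is de Rham as soon as one fibre is. More recently, Guo and Yang \cite{GY} proved that it is crystalline with respect to a smooth integral model if and only if its fibres at classical points are crystalline. When $e<p-1$ and the weights lie in $\{0,1\}$, it then comes from a $p$-divisible group, by a theorem of Liu and Moon \cite{LM}. There is also a pointwise criterion for extending a local system to an \emph{\'etale} one on the integral model: see \cite{GY}, and the theorem of Cadoret and Tamagawa recalled in \cite{Gat}.

These results leave open the corresponding question for torsion coefficients: \emph{is a family of finite flat Galois representations finite flat as a family?} The proof in \cite{GY} goes through the de Rham property, the $p$-adic monodromy theorem and $F$-isocrystals. All of these require inverting $p$, so the method gives no information on a local system killed by a power of $p$. We are not aware of an earlier answer to the question. This article determines exactly over which rings $\cO$ the answer is positive.

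\begin{thmi}[Theorem \ref{thm:criterion}]\label{i:criterion}
Assume that
\begin{itemize}
\item the ramification index satisfies $e<p-1$,
\item $X$ is a smooth $\cO$-scheme of finite type, and $\Sigma$ is a Zariski dense set of closed points of $X_k$,
\item $\cG$ is a local system of finite abelian $p$-groups on $X_K$,
\item the fibre $\cG_x$ is finite flat for every $x\in X(\Osh)$ that specializes to a point of $\Sigma$.
\end{itemize}
Then $\cG$ extends uniquely to a finite flat group scheme over $X$.
\end{thmi}

The bound on $e$ cannot be improved for any $p$ or any $\cO$. This remains so if all ramified points are tested and $X$ is allowed to shrink.

\begin{thmi}[Theorem \ref{thm:example}]\label{i:example}
Assume that $e\geq p-1$. There exist a smooth affine curve $X$ over $\cO$ and an $\F_p$-local system $\cG$ of rank $6$ on $X_K$ such that
\begin{itemize}
\item $\cG_x$ is finite flat for every $x\in X(\cO')$ and every extension $\cO\subset\cO'$ of discrete valuation rings with perfect residue field,
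\item $\cG$ has no finite flat model at the generic point of $X_k$.
\end{itemize}
\end{thmi}

One step in the proof of Theorem \ref{i:criterion} is the following purity statement. Purity for $p$-divisible groups is due to Vasiu and Zink \cite{VZ} and to Gabber and Vasiu \cite{GV}, under weaker hypotheses on the ring. Here we need it for a single finite group scheme.

\begin{thmi}[Theorem \ref{thm:purity}]\label{i:purity}
Let $B$ be a regular local ring of dimension at least $2$ with maximal ideal $\m$. Assume that $pB=\pi^eB$ with $\pi\in\m\setminus\m^2$ and $1\leq e<p-1$. Then every finite flat commutative group scheme of $p$-power order over the punctured spectrum of $B$ extends to $B$.
\end{thmi}

To prove Theorem \ref{i:criterion}, we first use the fibres to obtain a model over any extension of the local ring at the generic point of $X_k$ that has ramification index one and perfect residue field. One such extension is built by repeatedly solving equations $t=s^p+\pi w$, and we descend the model through these steps one at a time. The obstruction is a derivation of the Hopf algebra of the model that vanishes at all points. The Hodge--Tate estimate of Faltings and Fargues shows that it is killed by $\pi^{1/p}p^{1/(p-1)}$. It is therefore zero when
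\begin{equation}\label{eq:key}
\frac1p+\frac e{p-1}<1,
\end{equation}
which for an integer $e$ is equivalent to $e<p-1$. Theorem \ref{i:purity} follows from the same estimate and a theorem of Heitmann. Theorem \ref{i:example} is an explicit computation of Breuil--Kisin lattices of rank two with coefficients in $\F_{p^3}$.

The article is organized as follows. In \S\ref{sec:prelim} we recall what we need about models and prove the estimate on derivations. In \S\ref{sec:statements} we state the criterion and construct the local system of Theorem \ref{i:example}. Theorems \ref{i:criterion} and \ref{i:purity} are proved in \S\ref{sec:proof}, and some consequences are drawn in \S\ref{sec:consequences}. Finally, \S\ref{sec:lattices} contains the proof of Theorem \ref{i:example}.

\section{Finite flat models and Hopf derivations}\label{sec:prelim}

A \emph{group} over a scheme will mean a finite locally free commutative group scheme of $p$-power order. We write $G^\vee$ for the Cartier dual of $G$, and $\omega_G$ for its module of invariant differentials. All discrete valuation rings over which we take models have characteristic $0$ and residue characteristic $p$. An extension $R\subset R'$ of such rings has \emph{index one} if a uniformizer of $R$ is a uniformizer of $R'$. It is \emph{regular} if, in addition, the residue extension is separable.

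\subsection{The data: local systems and their models}

\begin{defn}
Let $S$ be a flat $\Z_{(p)}$-scheme and $\cG$ a group over $S[1/p]$, that is, a local system of finite abelian $p$-groups. A \emph{model} of $\cG$ is a group $G$ over $S$ with an isomorphism $G[1/p]\simeq\cG$. We call $\cG$ \emph{finite flat} over $S$ if it has a model.
\end{defn}

Over a discrete valuation ring, a model is a lattice in $\cO(\cG)$ that is stable under the Hopf algebra operations. Whether a given lattice is a model can be checked after any extension of discrete valuation rings. We use three classical facts.
\begin{enumerate}
\item[(R1)] If $\cG$ has a model over a discrete valuation ring, there are a largest and a smallest such lattice \cite[Cor.~2.2.3]{Ray}. We call them the \emph{maximal} and \emph{minimal} models.
\item[(R2)] Over a discrete valuation ring with $e<p-1$, the generic fibre functor on groups is fully faithful. A short sequence of groups is exact if its generic fibre is \cite[Th.~3.3.3, Cor.~3.3.6]{Ray}.
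\item[(N)] A regular extension of $R$ is a filtered colimit of smooth $R$-algebras (N\'eron desingularization, see \cite[\S4]{Art} and \cite[\S3.6]{BLR}).
\end{enumerate}

\begin{lem}\label{lem:regular}
Let $R\subset R'$ be a regular extension and $\cG$ a group over $\Frac R$. If $\cG$ has a model over $R'$, it has one over $R$.
\end{lem}

\begin{proof}
By (N), the model is defined over a smooth $R$-algebra $B$ that maps to $R'$. The special fibre of $B$ is not empty, so $B$ has an $R^{\mathrm{sh}}$-point, and $\cG$ has a model over $R^{\mathrm{sh}}$. The maximal model is Galois stable, so it descends to the henselization $R^{\mathrm h}$. Finally, every $R^{\mathrm h}$-lattice in $\cO(\cG)\otimes_RR^{\mathrm h}$ comes from an $R$-lattice.
\end{proof}

\subsection{The Hodge--Tate map}

Let $G$ be a group over a ring $C$. A point $P\in G(C)$ is a character $G^\vee\to\mathbb G_m$, and we set $\alpha(P)=P^*(dT/T)\in\omega_{G^\vee}$. The following estimate is due to Faltings \cite[Th.~7]{Fal} and Fargues \cite{Far}. We recall the argument, because we also need it for rings that are not valuation rings.

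\begin{prop}\label{prop:HT}
Let $C$ be a local normal domain with residue characteristic $p>2$, whose fraction field is algebraically closed of characteristic $0$. For every group $G$ over $C$, the cokernel of $\alpha\colon G(C)\otimes C\to\omega_{G^\vee}$ is killed by $\zeta_p-1$.
\end{prop}

\begin{proof}
Embed $G^\vee$ in a $p$-divisible group $\Gamma$ over $C$, of height $h$ \cite[Th.~3.1.1]{BBM}. The map $\omega_\Gamma\to\omega_{G^\vee}$ is surjective, and its target is killed by a power of $p$. So it suffices to treat the map $\alpha\colon T_p(\Gamma^\vee)\otimes\hat C\to\omega_\Gamma\otimes\hat C$, where $\hat C$ is the $p$-adic completion of $C$.

The ring $\hat C$ is perfectoid and $p$-torsion free. Let $\underline\zeta=(1,\zeta_p,\zeta_{p^2},\dots)\in\hat C^\flat$. The kernel of $W(\hat C^\flat)\to\hat C$ is generated by the nonzerodivisor $\xi=([\underline\zeta]-1)/([\underline\zeta^{1/p}]-1)$. Put $C_1=W(\hat C^\flat)/\xi^2$, and let $M$ be the value on $C_1$ of the contravariant Dieudonn\'e crystal of $\Gamma$. It is free of rank $h$. Write $M=M_1\oplus M_2$, where $M_1$ lifts the Hodge filtration $\omega_\Gamma\otimes\hat C\subset M/\xi$.

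Choose bases $(x_i)$ of $\Hom(\Gamma,\mu_{p^\infty})$ and $(y_j)$ of $\Hom(\Q_p/\Z_p,\Gamma)$ with $x_i\circ y_j=\delta_{ij}\underline\zeta$. They induce maps $\rho\colon C_1^h\to M$ and $\lambda\colon M\to C_1^h$. On crystals, the morphism $\underline\zeta\colon\Q_p/\Z_p\to\mu_{p^\infty}$ is multiplication by $\pm\log[\underline\zeta]$ (see \cite[\S6]{Fal} or \cite[Lemma~3.5.1]{SW}). Hence $\lambda\rho=\pm([\underline\zeta]-1)$ over $C_1$.

By functoriality of the Hodge filtration, the $M_2$-component of $\rho$ and the restriction of $\lambda$ to $M_1$ are divisible by $\xi$. Divide these two blocks by $\xi$, and reduce all blocks modulo $\xi$. We obtain square matrices $\rho',\lambda'$ over $\hat C$ with $\lambda'\rho'=\pm(\zeta_p-1)$. As $\zeta_p-1$ is a nonzerodivisor, we also have $\rho'\lambda'=\pm(\zeta_p-1)$. The $M_1$-component of $\rho'$ is $\alpha$, and the result follows.
\end{proof}

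\subsection{Hopf derivations}

\begin{defn}
Let $G=\Spec H$ be a group over a ring $A$, with comultiplication $\Delta$, and let $M$ be an $A$-module. A \emph{Hopf derivation} with coefficients in $M$ is an $A$-linear derivation $D\colon H\to H\otimes_AM$ such that
\[
(\Delta\otimes1)\circ D=(D\otimes1+1\otimes D)\circ\Delta .
\]
For an $A$-algebra $C$ and $P\in G(C)$, put $D(P)=(P\otimes1)\circ D\colon H\to C\otimes_AM$.
\end{defn}

\begin{lem}\label{lem:derivation}
Let $C$ be an $A$-algebra satisfying the hypotheses of Proposition \ref{prop:HT}, and $D$ a Hopf derivation with $D(P)=0$ for all $P\in G(C)$. Then $\zeta_p-1$ kills the image of $D$ in $\Hom_A(H,H\otimes_AC\otimes_AM)$.
\end{lem}

\begin{proof}
After base change we may assume that $A=C$. View $D$ as an $H$-linear map $\Omega_{H/A}\to H\otimes M$. It is determined by its values $f_\theta$ on the invariant differentials $\theta$. The pullback of $\theta$ by the group law is $\mathrm{pr}_1^*\theta+\mathrm{pr}_2^*\theta$, so $\Delta f_\theta=f_\theta\otimes1+1\otimes f_\theta$.

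Now regard $f_\theta$ as a linear map $H^\vee=\cO(G^\vee)\to M$. The last identity says that it is a derivation at the origin of $G^\vee$. It therefore factors through a linear map $\bar f_\theta\colon\omega_{G^\vee}\to M$, and $\bar f_\theta(\alpha(P))=f_\theta(P)$. This value is zero because $D(P)=0$. By Proposition \ref{prop:HT}, we get $(\zeta_p-1)\bar f_\theta=0$.
\end{proof}

\section{The criterion and its range of validity}\label{sec:statements}

In this section we give the precise forms of Theorems \ref{i:criterion} and \ref{i:example}. The proofs are postponed to \S\ref{sec:proof} and \S\ref{sec:lattices}.

\subsection{Statement of the criterion}

\begin{thm}\label{thm:criterion}
Assume that $e<p-1$. Let $X$ be a smooth $\cO$-scheme of finite type, $\Sigma$ a Zariski dense set of closed points of $X_k$, and $\cG$ a group over $X_K$. The following are equivalent.
\begin{enumerate}
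\item[(i)] $\cG$ has a model over $X$.
\item[(ii)] $\cG_x$ has a model over $\Osh$ for every $x\in X(\Osh)$ that specializes to a point of $\Sigma$.
\item[(iii)] $\cG$ has a model over $\cO_{X,\eta}$ for every generic point $\eta$ of $X_k$.
\end{enumerate}
Moreover, the functor $G\mapsto G_K$ on groups over $X$ is fully faithful.
\end{thm}

\subsection{An example for $e\geq p-1$}\label{ssec:example}

Assume now that $e\geq p-1$; the case $p=2$ is allowed. Put
\[
q=p^3,\qquad r=p^2+p+1,\qquad m=p^3-p^2-p,\qquad \ell=\frac mr=p-2+\frac2r .
\]
Then $r$ is odd, $p$ has order $3$ modulo $r$, $p$ divides $m$, and $m\equiv2\pmod r$.

A smooth scheme over an \'etale $\cO$-algebra is smooth over $\cO$, so we may assume that $\cO$ contains the group $\mu_r$ of $r$-th roots of unity. Then $\F_q\subset k$, and we write $\bar\nu\in\F_q^\times$ for the reduction of $\nu\in\mu_r$. Let $L=K(\varpi)$ with $\varpi^r=\pi$. Define $\chi\colon\Gal(L/K)\to\F_q^\times$ by $\chi(g)=\overline{g(\varpi)/\varpi}$, and set
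\[
V''=\F_q(\chi),\qquad V'=\F_q(\chi^{-1})\otimes\mu_p,\qquad X=\Spec\cO\Big[t,\frac1{1+\pi^mt^r}\Big].
\]
The special fibre of $X$ is the affine line. The functions $1+\nu\varpi^mt$ are invertible on $X_L$, and Kummer theory gives a class
\begin{equation}\label{eq:class}
c=\sum_{\nu\in\mu_r}\bar\nu^{-1}\otimes(1+\nu\varpi^mt)\ \in\ H^1\big(X_L,\F_q(\chi^{-2})\otimes\mu_p\big).
\end{equation}
If $g(\varpi)=\nu_0\varpi$, then $g$ sends the term of index $\nu$ to the term of index $\nu\nu_0^2$. So $c$ is invariant under $\Gal(L/K)$. As $r$ is prime to $p$, it descends uniquely to $X_K$. It defines an extension of $\F_q$-local systems
\[
0\to V'\to\cG\to V''\to0\qquad\text{on }X_K .
\]

\begin{thm}\label{thm:example}
The local system $\cG$ has the following properties.
\begin{enumerate}
\item[(i)] For every extension $\cO\subset\cO'$ of discrete valuation rings with perfect residue field and every $x\in X(\cO')$, the fibre $\cG_x$ has a model over $\cO'$.
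\item[(ii)] It has no model over $\cO_{X,\eta}$, where $\eta$ is the generic point of $X_k$.
\end{enumerate}
\end{thm}

\section{The construction of the model}\label{sec:proof}

This section is devoted to the proof of Theorem \ref{thm:criterion}.

\subsection{Models over perfect residue fields}

\begin{prop}\label{prop:perfect}
Assume condition {\rm(ii)} of Theorem \ref{thm:criterion}. Let $\eta$ be a generic point of $X_k$, and let $\cO_{X,\eta}\subset R^\sharp$ be an extension of index one with perfect residue field. Then $\cG$ has a model over $R^\sharp$.
\end{prop}

\begin{proof}
We may assume that $X=\Spec A$, with $A$ and $A/\pi$ domains. Let $(A_i)_{i\in I}$ be the directed family of finitely generated $A$-subalgebras of $R^\sharp$. Since $k$ is perfect, the extension $\cO\subset R^\sharp$ is regular. By (N), the inclusion $A_i\subset R^\sharp$ factors through a smooth $\cO$-algebra $B_i$. The map $A/\pi\to B_i/\pi$ is injective, so the image of $\Spec B_i/\pi$ in $X_k$ contains a dense open subset, and therefore meets $\Sigma$. By smoothness of $B_i$, we obtain an $\cO$-algebra map $f_i\colon A_i\to\Osh$ whose restriction $x_i\in X(\Osh)$ specializes to a point of $\Sigma$. Let $G_i$ be a model of $\cG_{x_i}$.

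Choose an ultrafilter on $I$ containing all the sets $\{j:j\geq i\}$, and let $\cO^*$ be the corresponding ultrapower of $\Osh$. It is a valuation ring with maximal ideal $\pi\cO^*$, and the $f_i$ define an $\cO$-algebra map $f\colon R^\sharp\to\cO^*$. The Hopf algebras $\cO(G_i)$ are free of a fixed rank, so their ultraproduct defines a group $G^*$ over $\cO^*$. It is isomorphic to $f^*\cG$ over $\Frac\cO^*$. Both groups are finite \'etale over the normal domain $\cO^*[1/p]$, so the isomorphism extends to that ring. Thus $G^*$ is a model of $f^*\cG$.

The quotient $\cO^\natural=\cO^*/\bigcap_n\pi^n\cO^*$ is a discrete valuation ring with uniformizer $\pi$, over which $\cG$ has a model. The map $R^\sharp\to\cO^\natural$ is an extension of index one. It is regular because the residue field of $R^\sharp$ is perfect. We conclude by Lemma \ref{lem:regular}.
\end{proof}

\subsection{Descent along elementary extensions}

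Let $R$ be a discrete valuation ring with uniformizer $\pi$, fraction field $F$ and residue field $\kappa$. Valuations are normalized by $v(\pi)=1$.

\begin{defn}
Let $t\in R$ be an element whose reduction $\bar t$ is not a $p$-th power in $\kappa$. The \emph{elementary extension} of $R$ attached to $t$ is the localization $R'$ of
\[
R[s,w]/(s^p+\pi w-t)
\]
at the prime ideal generated by $\pi$.
\end{defn}

This is a one-step form of Buium's $p$-jet spaces \cite{Bui} and of Borger's generic residual perfection \cite{Bor}. The extension $R\subset R'$ has index one. Its fraction field is the rational function field $F(s)$, and its residue field is $\kappa(\bar s)(\bar w)$, with $\bar s^p=\bar t$ and $\bar w$ transcendental. The derivation $\partial=d/ds$ preserves $R'$, since $\partial w=-(p/\pi)s^{p-1}$. For a group $\cG$ over $F$, we let $\partial$ act on $\cO(\cG)\otimes_FF(s)$ through the second factor.

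\begin{lem}\label{lem:stable}
Assume that $v(p)=e<p-1$. Every model $H\subset\cO(\cG)\otimes_FF(s)$ of $\cG$ over $R'$ is stable under $\partial$.
\end{lem}

\begin{proof}
Extend $v$ to $\bar F$ and choose roots $t^{1/p}$ and $\pi^{1/p}$ in $\bar F$. Put $\sigma=(s-t^{1/p})/\pi^{1/p}$. Let $A$ be the ring of the Gauss valuation on $\Omega=\bar F(\sigma)$. We have
\[
w=-\sigma^p-\sum_{0<i<p}\pi^{-1}\binom pi\,t^{(p-i)/p}\,\pi^{i/p}\sigma^i ,
\]
so $w$ lies in $A$ and reduces to the transcendental element $-\bar\sigma^p$. Hence $A$ dominates $R'$. The derivation $\partial_\sigma=d/d\sigma=\pi^{1/p}\partial$ preserves $A$.

The Hopf algebra $H_A=H\otimes_{R'}A$ is a lattice in the algebra of functions $\cG(\bar F)\to\Omega$. The derivation $\partial_\sigma$ acts on these functions by differentiating their values. It satisfies the Leibniz rule and commutes with comultiplication. Therefore
\[
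D\colon H_A\to H_A\otimes_A(\Omega/A),\qquad h\mapsto\partial_\sigma h\bmod H_A ,
\]
is a Hopf derivation; it is $A$-linear because $\partial_\sigma A\subset A$.

Let $C$ be a valuation ring of $\bar\Omega$ dominating $A$. The $C$-points of $\Spec H_A$ are the elements $P$ of $\cG(\bar F)$. For $h\in H_A$, the value $h(P)\in\Omega$ is integral over $A$, so it lies in $A$. Then $(\partial_\sigma h)(P)=\partial_\sigma(h(P))$ lies in $A$ as well. Thus $D(P)=0$.

Let $\mathbf b$ be a basis of $H$, and write $\partial\mathbf b=\mathbf bQ$, where $Q$ is a matrix over $F(s)$. Lemma \ref{lem:derivation} says that $(\zeta_p-1)\pi^{1/p}Q$ has entries in $C$. By \eqref{eq:key}, the entries of $Q$ have valuation $>-1$. Since $v$ takes integer values on $F(s)$, they lie in $R'$.
\end{proof}

\begin{prop}\label{prop:elementary}
Assume that $e<p-1$. If a group $\cG$ over $F$ has a model over an elementary extension $R'$ of $R$, it has one over $R$.
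\end{prop}

\begin{proof}
Keep the notation $H$, $\mathbf b$, $Q$. Let $Z$ be a square matrix of indeterminates of the same size as $Q$, and let $\tilde R$ be the localization of $R'[Z]$ at $(\pi)$. Extend $\partial$ by $\partial Z=-QZ$. By Lemma \ref{lem:stable}, this is a derivation of $\tilde R$. The basis $\mathbf bZ$ of $H\otimes\tilde R$ is killed by $\partial$. It therefore lies in $\cO(\cG)\otimes_FF''$, where $F''\subset\Frac\tilde R$ is the field of constants of $\partial$.

The ring $R''=F''\cap\tilde R$ is an extension of $R$ of index one. The $R''$-lattice spanned by $\mathbf bZ$ is a model of $\cG$, because it becomes one over $\tilde R$. By Lemma \ref{lem:regular}, it remains to show that the residue field $\kappa''$ of $R''$ is separable over $\kappa$.

The derivation $\partial$ induces a derivation of the residue field $\tilde\kappa$ of $\tilde R$, which kills $\kappa''$ and sends $\bar s$ to $1$. So $\bar s\notin\kappa''$, and $\kappa''$ is linearly disjoint from $\kappa(\bar s)$ over $\kappa$. Moreover, $\tilde\kappa$ is purely transcendental over $\kappa(\bar s)$, so $\kappa''(\bar s)$ is linearly disjoint from $\kappa^{1/p}$ over $\kappa(\bar s)$. Hence $\kappa''$ is linearly disjoint from $\kappa^{1/p}$ over $\kappa$, as required.
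\end{proof}

\begin{cor}\label{cor:tower}
Assume that $e<p-1$. There is an extension $R\subset R^\sharp$ of index one, with perfect residue field, such that every group over $F$ with a model over $R^\sharp$ has a model over $R$.
\end{cor}

\begin{proof}
Well-order $\kappa$ and run through its elements. Whenever an element is not yet a $p$-th power, pass to the elementary extension attached to a lift of it. Take unions at limit stages. Repeating this procedure countably many times gives a well-ordered chain $(R_\beta)$ of discrete valuation rings with uniformizer $\pi$, whose last term $R^\sharp$ has perfect residue field.

Let $\beta$ be the least index such that a given group has a model over $R_\beta$. It is not a limit ordinal, because a model is given by finitely many elements. It is not a successor, by Proposition \ref{prop:elementary}. So $\beta=0$.
\end{proof}

\subsection{Purity}

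\begin{thm}\label{thm:purity}
Let $(B,\m)$ be a regular local ring of dimension $d\geq2$, with punctured spectrum $U$. Assume that $pB=\pi^eB$ with $\pi\in\m\setminus\m^2$ and $1\leq e<p-1$. Then every group $G$ over $U$ extends to a group over $B$.
\end{thm}

Passing to the infinitesimal neighbourhoods of a hyperplane is a standard method, and as in \cite{GV} the difficulty lies in dimension $3$. There we use the following theorem of Heitmann \cite[Th.~0.1]{Hei}. If $B$ is a complete normal local domain of dimension $3$ and mixed characteristic, with absolute integral closure $B^+$, then $H^2_\m(B^+)$ is killed by $p^a$ for every rational $a>0$. (This module is in fact zero \cite{Bha}.)

\begin{proof}
Let $\cE$ be the vector bundle $\cO_G$ on $U$, and let $H=\Gamma(U,\cE)$. This is a finite reflexive $B$-module. It suffices to show that $H$ is free, since the Hopf algebra operations then extend. We may assume that $B$ is complete. For $d=2$, reflexive modules are free. We argue by induction on $d\geq3$.

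Choose $t$ such that $(\pi,t)$ is part of a regular system of parameters. Put $B_n=B/t^n$ and $H_n=\Gamma(U,\cE/t^n)$. By induction, $G$ modulo $t$ extends to a group $G_1=\Spec H_1$ over $B_1$.

\medskip\noindent\emph{Claim. If $\cE/t^n$ is a trivial bundle, then $H_{n+1}\to H_n$ is surjective.}

\medskip
Grant the claim. Lifting bases, we see that all the bundles $\cE/t^n$ are trivial and all the maps $H_n\to H_1$ are surjective. The module $H^1(U,\cE)=H^2_\m(H)$ has finite length, since it is Matlis dual to $\mathrm{Ext}_B^{d-2}(H,B)$. The composite of $H_n\to H_1$ with the boundary map $H_1\to H^1(U,\cE)$ takes values in $t^{n-1}H^1(U,\cE)$. Taking $n$ large shows that this boundary map is zero. So $H/tH=H_1$ is free over $B_1$, and $H$ is free over $B$.

We now prove the claim. Put $E=H^2_\m(B_1)$, so that $H^1(U,\cE/t)=H_1\otimes E$. If $d>3$, then $E=0$ and there is nothing to prove. Assume that $d=3$.

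\medskip\noindent\emph{The obstruction is a Hopf derivation.}
Let $\cF$ be any vector bundle on $U$ such that $\cF/t^n$ is trivial, and put $F_i=\Gamma(U,\cF/t^i)$. The boundary map of
\[
0\to\cF/t\xrightarrow{\ t^n\ }\cF/t^{n+1}\to\cF/t^n\to0
\]
factors through a $B_1$-linear map $D_\cF\colon F_1=F_n/tF_n\to F_1\otimes E$. This map is functorial in $\cF$. Computing with local lifts gives $D_{\cF\otimes\cF'}=D_\cF\otimes1+1\otimes D_{\cF'}$. Applying functoriality to the multiplication and comultiplication of $\cE$, we find that $D=D_\cE$ is a Hopf derivation of $G_1$ with coefficients in $E$. We must show that $D=0$. By comparison with the sequence $0\to\cE\to\cE\to\cE/t^n\to0$, its image is contained in the image of $H^1(U,\cE)\to H_1\otimes E$.

\medskip\noindent\emph{Its values at points.}
Let $\mathfrak p$ be a prime of $B^+$ above $tB$, and let $C=B^+/\mathfrak p$. This is an absolute integral closure of $B_1$, and it satisfies the hypotheses of Proposition \ref{prop:HT}. Let $P\in G_1(C)$. The group $G$ is \'etale, hence constant, over $B^+_{\mathfrak p}$. So $P$ is the specialization of a point of $G$ over $\Frac B^+$. As $G$ is finite and $B^+$ is normal, that point extends to a section $P^+$ over $U\times_BB^+$. We obtain a commutative square
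\[
\begin{array}{ccc}
H^1(U,\cE)&\xrightarrow{\ P^+\ }&H^2_\m(B^+)\\[2pt]
\downarrow&&\downarrow\\[2pt]
H_1\otimes E&\xrightarrow{\ P\otimes1\ }&H^2_\m(C)=C\otimes_{B_1}E .
\end{array}
\]
By Heitmann's theorem, $\pi^{1/p}D(P)=0$. Apply Lemma \ref{lem:derivation} to the Hopf derivation $\pi^{1/p}D$ over $C$. It shows that $(\zeta_p-1)\pi^{1/p}D$ vanishes over $C$.

\medskip\noindent\emph{Its vanishing.}
Choose $\varpi_1\in C$ with $\varpi_1^{p(p-1)}=\pi$. Up to a unit, $(\zeta_p-1)\pi^{1/p}$ is $\varpi_1^i$ with $i=pe+p-1$. By \eqref{eq:key} we have $i<p(p-1)$. The ring $B'=B_1[\varpi_1]$ is regular local of dimension $2$. The ring $C$ is a union of finite normal $B'$-algebras, which are free over $B'$. Hence $B'\otimes E\to C\otimes E$ is injective, and $\varpi_1^iD$ vanishes over $B'$. Since $\varpi_1^i$ belongs to a basis of $B'$ over $B_1$, we get $D=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:criterion}}

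It is clear that (i) implies (ii). Proposition \ref{prop:perfect} and Corollary \ref{cor:tower}, applied to $R=\cO_{X,\eta}$, show that (ii) implies (iii).

Assume (iii). Spread out the models at the generic points of $X_k$ and glue them with $\cG$. This gives a model $G$ over an open subscheme $j\colon W\hookrightarrow X$ that contains $X_K$ and whose complement has codimension at least $2$. The sheaf $j_*\cO_G$ is coherent and reflexive, and it defines a model on the open set where it is locally free. Suppose that the complement of this set has a generic point $y$. Theorem \ref{thm:purity} applies to $\cO_{X,y}$, since $X$ is smooth over $\cO$. It shows that $j_*\cO_G$ is free at $y$, a contradiction. This proves (i).

Finally, a morphism between the generic fibres of two groups over $X$ extends in codimension one by (R2). It then extends everywhere, because $X$ is normal. \qed

\section{Consequences of the criterion}\label{sec:Consequences}\label{sec:consequences}

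In this section we assume that $e<p-1$, and we keep the notation of Theorem \ref{thm:criterion}.

\subsection{Propagation of finite flatness}

\begin{cor}
If $\cG$ satisfies condition {\rm(ii)} of Theorem \ref{thm:criterion}, then $\cG_x$ is finite flat for every $x\in X(\cO')$ and every extension $\cO\subset\cO'$ of discrete valuation rings.
\end{cor}

\begin{proof}
Pull back the model over $X$.
\end{proof}

Here $\cO'$ may be arbitrarily ramified, and $x$ may specialize outside $\Sigma$.

\subsection{Exactness and $p$-divisible groups}

\begin{cor}\label{cor:exact}
The functor $G\mapsto G_K$ is an equivalence from the category of groups over $X$ to the category of groups over $X_K$ that are finite flat at all points of $X(\Osh)$. A sequence $0\to G'\to G\to G''\to0$ of groups over $X$ is exact if and only if it is exact over $X_K$.
\end{cor}

\begin{proof}
The first assertion restates Theorem \ref{thm:criterion}. A sequence that is exact over $X_K$ is a complex, and the orders multiply. It is exact over $X$ if $G'\to G$ and $G''^\vee\to G^\vee$ are closed immersions. This is an open condition that can be checked on fibres. Every closed point of $X_k$ is the specialization of a point of $X(\Osh)$, and the sequence is exact at such a point by (R2).
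\end{proof}

\begin{cor}
Let $T$ be a torsion-free $\Z_p$-local system on $X_K$. Assume that $T_x$ is the Tate module of a $p$-divisible group for every $x\in X(\Osh)$ that specializes to a point of $\Sigma$. Then $T$ is the Tate module of a $p$-divisible group over $X$.
\end{cor}

\begin{proof}
The models of the $T/p^nT$ form a $p$-divisible group, by Corollary \ref{cor:exact}.
\end{proof}

When all classical points are tested, this last statement is essentially the combination of \cite{GY} and \cite{LM}. Theorem \ref{thm:criterion} shows that it already holds at each finite level separately.

\section{The Breuil--Kisin lattices of the example}\label{sec:lattices}

The purpose of this last section is to prove Theorem \ref{thm:example}. We keep the notation of \S\ref{ssec:example} and put $\eps=e/(p-1)\geq1$.

\subsection{Lattices and conductors}\label{ssec:BK}

Let $\cO\subset\cO'$ be an extension of ramification index $N$, where $\cO'$ is complete with algebraically closed residue field $k'$. Let $K'$ be its fraction field and $\pi'$ a uniformizer. Let $G_\infty\subset G_{K'}$ be the subgroup fixing a compatible system of $p$-power roots of $\pi'$. The field of norms identifies $G_\infty$ with the absolute Galois group of $k'((u))$. An $\F_p$-representation $V$ of $G_\infty$ corresponds to an \'etale $\varphi$-module $M$ over $k'((u))$, with $V=\Hom_\varphi(M,k'((u))^{\mathrm{sep}})$.

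We normalize valuations by $v(\pi)=1$ and $v(u)=1/N$. Fix compatible roots of $u$ of order prime to $p$, and write $z^a=u^{Na}$ for $a\in\frac1N\Z_{(p)}$. A \emph{Breuil--Kisin lattice} in $M$ is a $k'[[u]]$-lattice $\MK$ such that the span of $\varphi(\MK)$ lies between $z^e\MK$ and $\MK$.

For $a>0$, write $G^{(a)}$ for the upper ramification subgroup of index $Na$, in $G_{K'}$ or in the Galois group of $k'((u))$. With this normalization, the filtration is unchanged by tame base change. The \emph{conductor} of a representation is the infimum of the $a>0$ such that $G^{(a)}$ acts trivially. We use the following facts.
\begin{enumerate}
\item[(B1)] There is an exact anti-equivalence $G\mapsto\MK(G)$ between groups over $\cO'$ killed by $p$ and \'etale $\varphi$-modules equipped with a Breuil--Kisin lattice. The representation attached to $\MK(G)[1/u]$ is the restriction of $G(\bar K')$ to $G_\infty$. See \cite[Th.~0.5]{Kis} for $p>2$, and \cite{Kim,Liu} for $p=2$.
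\item[(B2)] Suppose that $\cO$ is complete with residue field $k'$, that $\pi=\pi'^N$, and that $p\nmid N$. Then base change from $\cO$ to $\cO'$ corresponds to extension of scalars from $k'[[z]]$ to $k'[[u]]$. Indeed, the functor is computed from resolutions by $p$-divisible groups, and the module of a $p$-divisible group is determined by its $G_\infty$-representation \cite[Prop.~2.1.12]{Kis}.
\item[(B3)] The generic fibre of a group killed by $p$ has conductor at most $p\eps-1/N$ \cite[Th.~A]{Fon}.
\item[(B4)] The first ramification break of $K'(\pi'^{1/p^\infty})/K'$ is $p\eps$. Hence $G_\infty$ surjects onto $G_{K'}/G_{K'}^{(p\eps)}$, and the two ramification filtrations have the same image in this quotient \cite[\S3.3]{Win}.
\end{enumerate}

Let $V$ be a representation of $G_{K'}$ of conductor less than $p\eps$. By (B4), its conductor can be computed on $G_\infty$. By (B1), (B3) and (B4), \emph{the models of $V$ correspond exactly to the Breuil--Kisin lattices in its $\varphi$-module}.

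\subsection{A normal form for extensions}

Let $V$ be an $\F_q$-linear extension of $V''$ by $V'$ over $K'$, with $\varphi$-module $M$. We decompose $M$ along the embeddings of $\F_q$, and describe extremal lattices by fractional parts, as in \cite[\S3.6]{CL} and \cite[\S3.1]{CDM}. Thus $M=\bigoplus_{j\in\Z/3\Z}M_j$, where $a\in\F_q$ acts on $M_j$ by $a^{p^j}$. Put
\[
\lambda_0=1/r,\qquad\lambda_1=p/r,\qquad\lambda_2=p^2/r .
\]
The character $\chi$ gives the Galois action on $z^{1/r}$, and the mod $p$ cyclotomic character gives the action on $z^\eps$. So, over the maximal tame extension of $k'((u))$, there is a basis $(x_j,y_j)_j$ such that $M_j$ is spanned by $z^{\lambda_j}x_j$ and $z^{\eps-\lambda_j}y_j$, and
\begin{equation}\label{eq:phi}
\varphi(x_j)=x_{j+1},\qquad\varphi(y_j)=y_{j+1}+\gamma_jx_{j+1},\qquad\gamma_j\in z^{2\lambda_{j+1}-p\eps}k'((u)).
\end{equation}

For $\lambda'_j\in\lambda_j+\frac1N\Z$, let $\MK(\lambda')$ be the lattice spanned by the $z^{\lambda'_j}x_j$ and the $z^{\eps-\lambda'_j}y_j$. Put
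\[
a_j=p\lambda'_j-\lambda'_{j+1},\qquad T_j=p\lambda'_j+\lambda'_{j+1}.
\]
The matrix of $\varphi$ from the $j$-th to the $(j+1)$-th component is
\[
\begin{pmatrix}z^{a_j}&z^{p\eps-T_j}\gamma_j\\0&z^{e-a_j}\end{pmatrix}.
\]
Its determinant is $z^e$. Hence $\MK(\lambda')$ is a Breuil--Kisin lattice if and only if
\begin{equation}\label{eq:BK}
0\leq a_j\leq e\quad\text{and}\quad v(\gamma_j)\geq T_j-p\eps\qquad\text{for all }j .
\end{equation}
For $\lambda'=\lambda$ we find
\begin{equation}\label{eq:T}
(a_0,a_1,a_2)=(0,0,p-1),\qquad(T_0,T_1,T_2)=\Big(\frac{2p}r,\frac{2p^2}r,\frac{p^3+1}r\Big),
\end{equation}
and then $0<T_j\leq T_2=\ell+1$.

Replacing $y_j$ by $y_j-\xi_jx_j$, with $\xi_j\in z^{2\lambda_j-\eps}k'((u))$, changes $\gamma_j$ to $\gamma_j-\xi_j^p+\xi_{j+1}$. Suppose that a monomial of $\gamma_j$ has negative valuation and is a $p$-th power in the tame closure. Its $p$-th root lies in $z^{2\lambda_j-\eps}k'((u))$. So we may remove that monomial from $\gamma_j$, at the cost of adding its $p$-th root to $\gamma_{j-1}$. After finitely many such moves, no monomial of negative valuation is a $p$-th power. We then say that $(\gamma_j)$ is \emph{reduced}.

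\begin{lem}\label{lem:AS}
If $(\gamma_j)$ is reduced, the conductor of $V|_{G_\infty}$ is $\max(0,-\min_jv(\gamma_j))$.
\end{lem}

\begin{proof}
An element of $V$ sends $x_j$ to $a^{p^j}$ for some $a\in\F_q$, and sends the $y_j$ to solutions of $Y_j^p=Y_{j+1}+a^{p^{j+1}}\gamma_j$. Wild inertia acts through a homomorphism $\psi$ to $\F_q$, with $gY_0-Y_0=a\psi(g)$. The sum $Y=Y_0+Y_1+Y_2$ satisfies
\[
Y^p-Y=\sum_ja^{p^{j+1}}\gamma_j,\qquad gY-Y=\Tr_{\F_q/\F_p}(a\psi(g)).
\]
So the conductor is the largest of the conductors of these Artin--Schreier characters, as $a$ varies. Since $(\gamma_j)$ is reduced, each has conductor $\max(0,-v(\sum_ja^{p^{j+1}}\gamma_j))$. The three embeddings of $\F_q$ are linearly independent over $k'$, so this valuation equals $\min_jv(\gamma_j)$ for some $a$.
\end{proof}

\subsection{The conductor of a fibre}

Let $x\in X(\cO')$ be the point with coordinate $t\in\cO'$. Since $k'$ is perfect, we can write $t=s^p+w$ with $s\in\cO'$ and $w\in\pi'\cO'$. Put $\delta=\min(1/2,1/N)$.

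\begin{lem}\label{lem:conductor}
The conductor of $\cG_x$ is at most $p\eps-\ell-\delta$. Equality holds if $N\geq2$ and $w$ is a uniformizer of $\cO'$.
\end{lem}

\begin{proof}
Over the tame extension $K'(\varpi,\zeta_p)$, formula \eqref{eq:class} shows that $\cG_x$ is described by the Kummer characters of the units
\[
\prod_{\nu\in\mu_r}(1+\nu\varpi^mt)^{\tau(\bar\nu^{-1})},\qquad\tau\in\Hom(\F_q,\F_p).
\]
The Kummer character of a unit $1+y$ with $v(y)>0$ has conductor at most $\max(0,p\eps-v(y))$. Equality holds when $Nv(y)$ is a unit of $\Z_{(p)}$ \cite[Ch.~III, \S2]{FV}.

Divide $1+\nu\varpi^mt$ by the $p$-th power of $1+\nu^{p^2}\varpi^{m/p}s$. The quotient is
\[
1+\nu\varpi^mw+\big(\text{terms of valuation}\geq\min(2\ell+v(w),\ e+\ell/p)\big).
\]
As $e\geq p-1>\ell+1/2$, the error terms have valuation greater than $\ell+\delta$. This gives the upper bound. For $\tau=\Tr_{\F_q/\F_p}$, the coefficient of $\varpi^mw$ in the product reduces to $\sum_\nu\Tr(\bar\nu^{-1})\bar\nu=r$, which is nonzero in $k'$. Under the hypotheses of the second assertion we thus get $v(y)=\ell+1/N$. Then $Nv(y)=N\ell+1$ is a unit of $\Z_{(p)}$, because $p$ divides $m$.
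\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

\subsubsection*{All fibres are finite flat}
By Lemma \ref{lem:regular}, we may assume that $\cO'$ is as in \S\ref{ssec:BK}. Present $V=\cG_x$ by a reduced family $(\gamma_j)$. Take
\[
\lambda'_j=\{N\lambda_j\}/N ,
\]
where $\{\cdot\}$ is the fractional part. We check \eqref{eq:BK}. First, $Na_j=\lfloor p\{N\lambda_j\}\rfloor$ lies between $0$ and $p-1$, so $0\leq a_j\leq e$.

Next, Lemmas \ref{lem:AS} and \ref{lem:conductor} give $v(\gamma_j)+p\eps\geq\ell+\delta$. If $\gamma_j\neq0$, the left side is congruent to $T_j$ modulo $\frac1N\Z$, by \eqref{eq:phi}. So it suffices to show that
\[
T_j<\ell+\delta+1/N .
\]
For $N=1$ this follows from \eqref{eq:T}. For $N\geq2$ it reads $NT_j<N\ell+2$, and it is enough to check that
\[
NT_j=p\{N\lambda_j\}+\{pN\lambda_j\}<2\ell+2 .
\]
If $p\geq3$, the left side is less than $p+1\leq2p-2<2\ell+2$. If $p=2$, then $\{N\lambda_j\}\in\frac17\Z$, and the left side is at most $17/7$, while $2\ell+2=18/7$.

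Hence $\MK(\lambda')$ is a Breuil--Kisin lattice. Since $V$ has conductor less than $p\eps$, it has a model. This proves (i).

\subsubsection*{The family is not finite flat}
After a base change, we may assume that $\cO$ is complete and $k$ is algebraically closed.

We first determine the extremal models of $V''$ and $V'$ over $\cO$. The $\F_q$-stable Breuil--Kisin lattices of $V''$ are spanned by the $z^{\lambda'_j}x_j$, where $\lambda'_j\in\lambda_j+\Z$ and $0\leq a_j\leq e$. Those of $V'$ are spanned by the images of the $z^{\eps-\lambda'_j}y_j$, under the same conditions. The identity
\[
(q-1)\lambda'_j=p^2a_j+pa_{j+1}+a_{j+2}
\]
forces $\lambda'_j\geq0$, hence $\lambda'_j\geq\lambda_j$. By \eqref{eq:T}, the choice $\lambda'=\lambda$ is allowed. Extremal models are stable under $\F_q^\times$. So the maximal model $\Gamma''$ of $V''$ and the minimal model $\Gamma'$ of $V'$ both correspond to $\lambda'=\lambda$.

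Suppose now that $\cG$ has a model over $\cO_{X,\eta}$. The action of $\F_q$ extends to the maximal model $G$. Taking the schematic closure of $V'$ gives an $\F_q$-equivariant exact sequence $0\to G'\to G\to G''\to0$. Spread it out over an affine open neighbourhood $W$ of $\eta$ on which the three Hopf algebras are free.

The identity maps on generic fibres extend to morphisms $\Gamma''_W\to G''$ and $G'\to\Gamma'_W$. Indeed, their matrix coefficients are functions on $W_K$ that are integral at every point of $W(\cO)$. Such functions are regular on $W$, because $W$ is smooth and $k$ is algebraically closed. By pullback and pushout along these morphisms, we may assume that $G''=\Gamma''_W$ and $G'=\Gamma'_W$.

Choose $N\geq2$ prime to $pr$, and let $\cO'=\cO[\pi']$ with $\pi'^N=\pi$. Choose $s\in\cO$ such that $s^p$ reduces to a point of $W_k$, and let $x\in W(\cO')$ be the point $t=s^p+\pi'$. By (B1) and (B2), we have $\MK(G_x)=\MK(\lambda)$ for a suitable choice of the $y_j$. By \eqref{eq:BK} and \eqref{eq:T}, it follows that
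\[
v(\gamma_j)>-p\eps\ \text{ for all }j,\qquad v(\gamma_2)\geq\ell+1-p\eps .
\]
Now reduce $(\gamma_j)$. Each monomial created in the process is an iterated $p$-th root of one of valuation greater than $-p\eps$. It thus has valuation greater than $-\eps=e-p\eps$. Since $e>\ell+1/2$, the reduced family satisfies
\begin{equation}\label{eq:contradiction}
v(\gamma_2)>\ell+1/N-p\eps .
\end{equation}
On the other hand, Lemmas \ref{lem:AS} and \ref{lem:conductor} give an index $j$ with $v(\gamma_j)=\ell+1/N-p\eps$. By \eqref{eq:phi}, we then have $2\lambda_{j+1}\equiv\ell\equiv2/r$ modulo $\frac1N\Z$. As $2N$ is prime to $r$, this forces $p^{j+1}\equiv1\pmod r$, that is, $j=2$. This contradicts \eqref{eq:contradiction} and proves (ii). \qed

\begin{thebibliography}{BBM}

\bibitem[Art]{Art} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).

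\bibitem[BBM]{BBM} P. Berthelot, L. Breen and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[Bha]{Bha} B. Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[Bor]{Bor} J. Borger, \emph{Conductors and the moduli of residual perfection}, Math. Ann. 329 (2004).

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bui]{Bui} A. Buium, \emph{Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. 122 (1995).

\bibitem[CDM]{CDM} X. Caruso, A. David and A. M\'ezard, \emph{Vari\'et\'es de Kisin stratifi\'ees et d\'eformations potentiellement Barsotti--Tate}, arXiv:1506.08401.

\bibitem[CL]{CL} X. Caruso and T. Liu, \emph{Quasi-semi-stable representations}, Bull. Soc. Math. France 137 (2009).

\bibitem[Fal]{Fal} G. Faltings, \emph{Integral crystalline cohomology over very ramified valuation rings}, J. Amer. Math. Soc. 12 (1999).

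\bibitem[Far]{Far} L. Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem[FV]{FV} I. Fesenko and S. Vostokov, \emph{Local fields and their extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[Fon]{Fon} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. 81 (1985).

\bibitem[GV]{GV} O. Gabber and A. Vasiu, \emph{Purity for Barsotti--Tate groups in some mixed characteristic situations}, arXiv:1809.05141.

\bibitem[Gat]{Gat} F. Gatine, \emph{Pointwise to global good reduction problems}, arXiv:2610.36291.

\bibitem[GY]{GY} H. Guo and Z. Yang, \emph{Pointwise criteria of $p$-adic local systems}, arXiv:2409.19742.

\bibitem[Hei]{Hei} R. Heitmann, \emph{The direct summand conjecture in dimension three}, Ann. of Math. 156 (2002).

\bibitem[Kim]{Kim} W. Kim, \emph{The classification of $p$-divisible groups over $2$-adic discrete valuation rings}, Math. Res. Lett. 19 (2012).

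\bibitem[Kis]{Kis} M. Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006.

\bibitem[Liu]{Liu} T. Liu, \emph{The correspondence between Barsotti--Tate groups and Kisin modules when $p=2$}, J. Th\'eor. Nombres Bordeaux 25 (2013).

\bibitem[LM]{LM} T. Liu and Y. S. Moon, \emph{Relative crystalline representations and $p$-divisible groups in the small ramification case}, arXiv:1902.06546.

\bibitem[LZ]{LZ} R. Liu and X. Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. 207 (2017).

\bibitem[Ray]{Ray} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974).

\bibitem[SW]{SW} P. Scholze and J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013).

\bibitem[VZ]{VZ} A. Vasiu and T. Zink, \emph{Purity results for $p$-divisible groups and abelian schemes over regular bases of mixed characteristic}, Doc. Math. 15 (2010).

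\bibitem[Win]{Win} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 16 (1983).

\end{thebibliography}

\end{document}
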